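\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\st}{\mathsf t}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
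\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{subsection}

\title[Saturation for nilpotent varieties of type $A$]
{Berenstein-Zelevinsky inequalities and a saturation theorem\\
for Lusztig's nilpotent varieties of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the generic $\Ext^1$ between two irreducible components of
Lusztig's nilpotent varieties of type $A_n$ vanishes if and only if it vanishes
after the two Lusztig data are multiplied by positive integers. The same holds
for the one-sided condition $LC$ of Lapid and M\'{\i}nguez. No rigidity is
assumed. It follows that, when one component is fixed, these conditions are
finite systems of linear inequalities of Berenstein-Zelevinsky type, and that
they can be decided in deterministic polynomial time.
\end{abstract}
\maketitle

\section{Introduction}

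Berenstein-Zelevinsky data (BZ data for short) can be read from the Lagrangian
construction of the crystal $B(\infty)$. In type $A_n$, the irreducible
components $\Lambda_{\ba}$ of Lusztig's nilpotent varieties are indexed by
Lusztig data $\ba$, that is, by multisegments. For a Maya diagram $\mathbf k$,
the $\mathbf k$-component of the BZ datum of $\ba$ has two descriptions
(\cite{BFZ}, \cite{S}). It is minus the corank of a certain matrix at a general
point of $\Lambda_{\ba}$, and it is the minimum of finitely many linear
functions of $\ba$. Naito, Sagaki, and Saito \cite{NSS} used both descriptions
to prove that their crystal of affine BZ data is connected. In terms of the
preprojective algebra $\Pi$, the corank is the dimension of a space of
homomorphisms between a general point of $\Lambda_{\ba}$ and a rigid module
attached to $\mathbf k$ (see \cite{BK}).

In this paper, we replace this rigid module by a general point of an arbitrary
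component $\Lambda_{\bb}$. For general $X\in\Lambda_{\ba}$ and
$Y\in\Lambda_{\bb}$, one has
$$\dim\Ext^1_\Pi(X,Y)=e(\ba,\bb)+e(\bb,\ba),$$
where $e(\ba,\bb)$ is the corank of an explicit matrix with indeterminate
entries (Subsection 2.1). The vanishing of these numbers matters in several
places. If both vanish, then the product of the corresponding dual semicanonical
basis vectors is a basis vector \cite{GLS}. The condition $e(\ba,\bb)=0$ is, up
to the order of the arguments, the condition $LC$ of Lapid and M\'{\i}nguez
\cite{LM1}. They introduced it as a conjectural criterion for the socle of a
parabolically induced representation of a $p$-adic general linear group. It is a
matching condition when one of the multisegments is a ladder. As far as we know,
no description by inequalities was available for arbitrary pairs.

Our main result (Theorem \ref{thm:main}) is that, for all Lusztig data $\ba,\bb$
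and all $k,l\geq1$,
$$e(\ba,\bb)=0\quad\Longleftrightarrow\quad e(k\ba,l\bb)=0
\quad\Longleftrightarrow\quad M_{\bb}(\ba)=-\chi(\ba,\bb).$$
Here $\chi$ is an explicit bilinear form. The function $M_{\bb}(\ba)$ is a
minimum of finitely many linear functions of $\ba$, modeled on the components of
a BZ datum (Definition \ref{defn:M}). Thus, for fixed $\bb$, the Lusztig data
$\ba$ with $e(\ba,\bb)=0$ are exactly the lattice points of a rational
polyhedral cone. We also deduce a deterministic polynomial-time test for
$e(\ba,\bb)=0$, and a saturation theorem for the Jacobian algebras of all finite
pieces of the triangular lattice. Our results concern finite type $A$, and they
concern vanishing. We do not treat affine type $A$ or types $D$ and $E$, and we
do not prove the stronger identity $\dim\Hom_\Pi(X,Y)=-M_{\bb}(\ba)$ for all
pairs.

The proof runs as follows. We express $e(\ba,\bb)$ as the dimension of a space
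of homomorphisms between two $\Z^2$-graded $\C[x,y,z]$-modules. If this space is
nonzero, then it contains a map whose image is a brick, that is, a module with
only scalar endomorphisms. The key fact (Proposition \ref{prop:brick}) is that
every family of such bricks extends, at a very general point, to a deformation
over a free noncommutative algebra. The homomorphism deforms along with the
brick, and substituting matrices for the free variables gives
$e(k\ba,l\bb)\neq0$. To prove the key fact, we attach to a brick a vector bundle
on the punctured surface $xyz=0$. Equivariant bundles on this surface behave like
bundles on an elliptic curve.

Section 2 fixes notation and recalls known results. In Section 3, we pass to
graded $\C[x,y,z]$-modules and prove an asymptotic formula for $M_{\bb}(\ba)$.
Section 4 deals with deformations of bricks. The main theorem and its
consequences are proved in Section 5.

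We close this introduction with related work. For quivers without relations, the
corresponding theorem follows from Schofield's formula for generic $\Ext^1$
\cite{Sc}; Derksen and Weyman \cite{DW} used it to reprove the saturation of
Littlewood-Richardson coefficients. Schofield's argument uses heredity. An
asymptotic formula was proved by Crawley-Boevey \cite{CB1} for quivers and by Fei
\cite{F} for arbitrary algebras, and our Proposition \ref{prop:asymp} is a
variant of it. Fei also studies when the passage to multiples is unnecessary,
and obtains this for weights reachable by cluster mutations. For the relation
between pairs of components and parabolic induction, see \cite{AL} and the recent
papers \cite{LM2} and \cite{Dr}. Our graded modules are of the kind used by
Hernandez and Leclerc \cite{HL}. In Section 4, we borrow Cohen-Macaulay
approximation from \cite{AB}, unipotent bundles from \cite{At}, and Laumon's
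isotropy argument from \cite{La}. We were guided by the tameness of
Cohen-Macaulay modules on $xyz=0$ \cite{BD}, although we do not use their
classification.

\section{Review of known results}

We work over $\C$. A property holds at a \emph{very general} point of an
irreducible variety if it holds outside a countable union of proper closed
subsets.

\subsection{Lusztig data and irreducible Lagrangians}
A representation of the linear quiver $Q$ with vertex set $\Z$ is a
finite-dimensional $\Z$-graded vector space $V$ with an operator $\st$ of degree
$1$. We define its shift $\tau V$ by $(\tau V)_i=V_{i-1}$. For $p\leq q$, let
$V[p,q]$ be the indecomposable representation supported on $[p,q]$. Then
\begin{equation}\label{eq:hom}
\dim\Hom_Q(V[p,q],V[p',q'])=
\begin{cases}1&\text{if }p'\leq p\leq q'\leq q,\\0&\text{otherwise},\end{cases}
\end{equation}
and $\Hom_Q(V_1,\tau V_2)$ is dual to $\Ext^1_Q(V_2,V_1)$. A $\Pi$-module is a
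pair $(V,\xi)$ with $\xi\in\Hom_Q(V,\tau V)$. In other words, $\xi$ is an
operator of degree $-1$ commuting with $\st$.

Fix $n\geq1$. A \emph{Lusztig datum} is a collection
$\ba=(a_{p,q})_{1\leq p\leq q\leq n}$ of nonnegative integers. Set
$$V_{\ba}:=\bigoplus_{p\leq q}V[p,q]^{\oplus a_{p,q}},\qquad
H_{\ba}:=\Hom_Q(V_{\ba},\tau V_{\ba}).$$
Let $\Lambda_{\ba}$ be the closure of the set of modules isomorphic to
$(V_{\ba},\xi)$ for some $\xi\in H_{\ba}$. The $\Lambda_{\ba}$ are the
irreducible components of the nilpotent varieties of type $A_n$ (\cite{L}).

For $X=(V_{\ba},\xi)$ and $Y=(V_{\bb},\eta)$, the space $\Hom_\Pi(X,Y)$ is the
kernel of
$$\Theta_{\xi,\eta}:\Hom_Q(V_{\ba},V_{\bb})\longrightarrow
\Hom_Q(V_{\ba},\tau V_{\bb}),\qquad f\longmapsto\eta f-(\tau f)\xi.$$
We set
\begin{align*}
e(\ba,\bb)&:=\min_{\xi,\eta}\dim\Coker\Theta_{\xi,\eta},\\
\chi(\ba,\bb)&:=\dim\Hom_Q(V_{\ba},V_{\bb})-\dim\Hom_Q(V_{\ba},\tau V_{\bb}).
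\end{align*}
The minimum is attained on a dense open subset of $H_{\ba}\times H_{\bb}$, where
$\dim\Hom_\Pi(X,Y)=\chi(\ba,\bb)+e(\ba,\bb)$. By \cite[Lemma 1]{CB2},
$$\dim\Ext^1_\Pi(X,Y)=\dim\Hom_\Pi(X,Y)+\dim\Hom_\Pi(Y,X)
-(\underline{\dim}\,X,\underline{\dim}\,Y),$$
where $(\cdot,\cdot)$ is the symmetrized Euler form of $Q$. The value of this
form is $\chi(\ba,\bb)+\chi(\bb,\ba)$. Hence the generic dimension of
$\Ext^1_\Pi$ on $\Lambda_{\ba}\times\Lambda_{\bb}$ is
\begin{equation}\label{eq:ext}
\ext^1(\ba,\bb)=e(\ba,\bb)+e(\bb,\ba).
\end{equation}

\begin{defn}\label{defn:M}
A \emph{chain} in $Y=(V_{\bb},\eta)$ is a sequence
$U=(0=U^0\subset U^1\subset\cdots\subset U^n)$ of graded subspaces of $Y$ such
that, for $1\leq d\leq n$,
$$\st U^d\subset U^d,\qquad\eta U^d\subset U^{d-1},\qquad
U^d_c=0\ \text{ for }c>d.$$
We set
$$\delta_{\ba}(U):=\sum_{p\leq q}a_{p,q}\bigl(\dim U^q_p-\dim U^{q-1}_{p-1}\bigr),
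\qquad M_Y(\ba):=-\max_U\delta_{\ba}(U).$$
\end{defn}

The existence of a chain with prescribed dimensions is a closed condition on
$\eta$. Therefore the function $M_Y$ is the same for all $\eta$ in a dense open
subset of $H_{\bb}$. We denote this function by $M_{\bb}$.

\subsection{Two general facts}
The first fact is the formula for the noncommutative rank.

\begin{thm}[\cite{FR}, \cite{IQS}]\label{thm:FR}
Let $\cB$ be a linear space of linear maps $E\to F$ between finite-dimensional
vector spaces, and set $c:=\max_{V\subset E}(\dim V-\dim\cB V)$. Then there
exists $k\geq1$ such that a general element of $\cB\otimes\Mat_k(\C)$ has a
kernel of dimension $kc$.
\end{thm}

The second is a form of generic smoothness.

\begin{lemma}\label{lemma:lift}
Let $\mathcal Y\to Z$ be a morphism of varieties, with $Z$ smooth and
irreducible, and $\mathcal Y$ possibly reducible. There is a dense open subset
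$Z^\circ\subset Z$ such that the map $T_y\mathcal Y\to T_sZ$ is surjective
whenever $y\in\mathcal Y$ lies over $s\in Z^\circ$.
\end{lemma}

\begin{proof}
Partition $\mathcal Y$ into finitely many smooth irreducible locally closed
subsets. Each of them is smooth, possibly empty, over a dense open subset of $Z$.
\end{proof}

\section{Lusztig data and graded $\C[x,y,z]$-modules}

\subsection{Modules on a strip}
We grade $S:=\C[x,y,z]$ by $\Z^2$, with
$$\deg x=(1,0),\qquad\deg y=(0,1),\qquad\deg z=(-1,-1).$$
All modules over $S$ or $\C[x,y]$ are graded, and homomorphisms have degree $0$.
We define shifts by $N(v)_w=N_{v+w}$. We write $N':=N(\deg z)$, and $f'$ for the
shift of a map $f$.

Let $\Sigma:=\{(c,d)\in\Z^2\mid0\leq d-c\leq n-1\}$, and let $\cK$ be the category
of finite-dimensional $\C[x,y]$-modules supported on $\Sigma$. A
finite-dimensional $S$-module supported on $\Sigma$ is a pair $(N,\zeta)$, where
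$N\in\cK$ and $\zeta\in\Hom_{\cK}(N,N')$ is the action of $z$.

For $v=(p,q)\in\Sigma$, let $P_v\in\cK$ be the projective object with
$\Hom_{\cK}(P_v,N)=N_v$. It is one-dimensional at each point of the rectangle
$$p\leq c\leq q,\qquad q\leq d\leq p+n-1,$$
and zero elsewhere. Note that $P_v'=P_{v+(1,1)}$. Dually, there is an injective
object $I_v\in\cK$ with $\Hom_{\cK}(N,I_v)=N_v^*$. The Nakayama functor
$\nu:P_v\mapsto I_v$ is an equivalence from projectives to injectives. It
commutes with $N\mapsto N'$, and $\Hom_{\cK}(P,N)^*\cong\Hom_{\cK}(N,\nu P)$
naturally in $N$ and in the projective $P$. We set
$P_{\ba}:=\bigoplus P_{(p,q)}^{\oplus a_{p,q}}$ and $I_{\ba}:=\nu P_{\ba}$.

The space $\Hom_{\cK}(P_{(p,q)},P_{(p',q')})$ is one-dimensional if
$p'\leq p\leq q'\leq q\leq p'+n-1$, and zero otherwise. The last inequality is
automatic when $q\leq n$ and $p'\geq1$, so in this range we recover
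\eqref{eq:hom}. In both categories, the composite of two standard generators is
the standard generator of the resulting $\Hom$ space, if that space is nonzero.
We may therefore identify $H_{\ba}$ with $\Hom_{\cK}(P_{\ba},P_{\ba}')$, and
$\Theta_{\xi,\eta}$ with the map
$$\Hom_{\cK}(P_{\ba},P_{\bb})\longrightarrow\Hom_{\cK}(P_{\ba},P_{\bb}'),\qquad
f\longmapsto\eta f-f'\xi.$$
For $Y=(V_{\bb},\eta)$, we write $\widehat Y$ for the $S$-module
$(P_{\bb},\eta)$.

\begin{lemma}\label{lemma:dict}
{\rm(1)} The dual of $\Coker\Theta_{\xi,\eta}$ is isomorphic to
$\Hom_S\bigl((P_{\bb}',\eta'),(I_{\ba},\nu\xi)\bigr)$.

\noindent{\rm(2)} Every $S$-submodule $U\subset\widehat Y$ defines a chain in $Y$
by $U^d_c:=U_{(c,d)}$, and every chain arises in this way. Moreover,
$$\delta_{\ba}(U)=\dim\Hom_{\cK}(P_{\ba},U)-\dim\Hom_{\cK}(P_{\ba},U').$$
In particular, $\delta_{\ba}(\widehat Y)=\chi(\ba,\bb)$.
\end{lemma}

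\begin{proof}
(1) The dual of the target of $\Theta_{\xi,\eta}$ is
$\Hom_{\cK}(P_{\bb}',I_{\ba})$. By naturality, an element $g$ of this space
annihilates the image of $\Theta_{\xi,\eta}$ if and only if
$g'\eta'=(\nu\xi)g$.

(2) We have $\widehat Y_{(c,d)}=0$ if $c\leq0$ or $c>d$. For
$1\leq c\leq d\leq n$, we have
$$\widehat Y_{(c,d)}=\Hom_Q(V[c,d],V_{\bb})=\{u\in Y_c\mid\st^{d-c+1}u=0\}.$$
In this range, $x$ acts by $\st$, $y$ by the inclusion, and $z$ by $\eta$. Thus a
submodule gives a chain. Conversely, a chain gives subspaces
$U^d_c\subset\widehat Y_{(c,d)}$ for $d\leq n$. The submodule that they generate
has the same components for $d\leq n$, since in any monomial we may apply the
factors $z$ first. The formula for $\delta_{\ba}(U)$ follows from
$\Hom_{\cK}(P_v,N)=N_v$.
\end{proof}

\subsection{An asymptotic formula}

\begin{prop}\label{prop:asymp}
Let $Y=(V_{\bb},\eta)$ be arbitrary. For all $k\geq1$ and $\xi\in H_{k\ba}$, we
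have
$$\dim\Hom_\Pi\bigl((V_{k\ba},\xi),Y\bigr)\geq-kM_Y(\ba).$$
Equality holds for some $k$ and general $\xi$.
\end{prop}

\begin{proof}
Write $P=P_{\ba}$ and $\Hom=\Hom_{\cK}$. For an $S$-submodule
$U\subset\widehat Y$, the map $\Theta_{\xi,\eta}$ sends $\Hom(P^k,U)$ into
$\Hom(P^k,U')$. Together with Lemma \ref{lemma:dict} (2), this gives the
inequality.

Let $\cB$ be the space of maps $\Hom(P,\widehat Y)\to\Hom(P,\widehat Y')$ spanned
by $f\mapsto\eta f$ and the maps $f\mapsto f'\xi$ for $\xi\in H_{\ba}$. In a
general element of $\cB\otimes\Mat_k(\C)$, we may take the coefficient of
$f\mapsto\eta f$ to be invertible. After we multiply by its inverse, the element
becomes $\Theta_{\xi,\eta}$ for some $\xi\in H_{k\ba}$. By Theorem \ref{thm:FR},
it is enough to show that the number $c$ attached to $\cB$ is at most
$-M_Y(\ba)$.

The function $V\mapsto\dim V-\dim\cB V$ is supermodular, so it has a largest
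maximizer $V$. The function is invariant under the right action of
$\operatorname{Aut}(P)$, and hence $V$ is stable under $\End(P)$. Let
$U\subset\widehat Y$ be the sum of the images of the elements of $V$. It is a
$\C[x,y]$-submodule. Set $U^+:=U+zU$. Since $P$ is projective, we have
$V=\Hom(P,U)$ and $\cB V=\Hom(P,(U^+)')$. Thus $c=g(U)$, where
$$g(U):=\dim\Hom(P,U)-\dim\Hom(P,(U^+)').$$
The operator $z$ induces a surjection $U^+/U\to(U^{++}/U^+)'$, so that
$g(U^+)\geq g(U)$. Iterating, we reach an $S$-submodule $U^\infty$ with
$c\leq g(U^\infty)=\delta_{\ba}(U^\infty)$.
\end{proof}

\section{Noncommutative deformations of bricks}

\subsection{Bundles on a punctured surface}
Set $R:=S/(xyz)$. Each $R_v$ is one-dimensional, spanned by a monomial. Let
$D:=\operatorname{Spec}R\setminus\{0\}$. It is covered by the three affine charts
$D_x,D_y,D_z$ on which $x,y,z$, respectively, are invertible. The triple
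intersection of these charts is empty. By a \emph{bundle} we mean a vector bundle
on $D$ that is equivariant for the torus of the grading. Sections, morphisms, and
cohomology are taken in degree $0$, and we write
$H^i_*(\cF):=\bigoplus_vH^i(\cF(v))$.

The ring $R[x^{-1}]=\C[x^{\pm1},y,z]/(yz)$ has a unique maximal graded ideal, so
its finitely generated graded projective modules are graded free. The graded
pieces of $R[x^{-1}]$ and of $R[(xy)^{-1}]=\C[x^{\pm1},y^{\pm1}]$ are
one-dimensional. For a bundle $\cF$ of rank $r$, the spaces of sections $\cF_x$
over $D_x$ and $\cF_{xy}$ over $D_x\cap D_y$ therefore have dimension $r$, and
similarly for the other charts. The bundle is given by three graded free modules
and three invertible $r\times r$ gluing matrices. The spaces $H^0(\cF)$ and
$H^1(\cF)$ are the kernel and the cokernel of
\begin{align*}
\cF_x\oplus\cF_y\oplus\cF_z&\longrightarrow\cF_{xy}\oplus\cF_{yz}\oplus\cF_{zx},\\
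(s_x,s_y,s_z)&\longmapsto(s_x-s_y,\ s_y-s_z,\ s_z-s_x).
\end{align*}

\begin{lemma}\label{lemma:serre}
{\rm(1)} The map $\cF_x\to\cF_{xy}\oplus\cF_{zx}$ is injective. Its image is the
annihilator of the image of $(\cF^\vee)_x$ with respect to the pairing
$\langle\cdot,\cdot\rangle_{xy}-\langle\cdot,\cdot\rangle_{zx}$. The same holds
for the other two charts.

\noindent{\rm(2)} The sum of the pairings on the three overlaps identifies
$H^1(\cF)^*$ with $H^0(\cF^\vee)$.

\noindent{\rm(3)} We have $H^0_*(\cO)=R$ and $H^1_*(\cO)=R^\vee$, the graded dual
of $R$.
\end{lemma}

\begin{proof}
(1) We may assume that $\cF=\cO(v)$. The space $R[x^{-1}]_v$ is spanned by a
monomial $x^i$, $x^iy^j$, or $x^iz^j$, where $j>0$. In these three cases,
$R[x^{-1}]_{-v}$ is spanned by $x^{-i}$, $x^{j-i}z^j$, or $x^{j-i}y^j$,
respectively. Both images are lines. In the first case the pairing between them
is $1-1=0$, and in the other cases they lie in different overlaps.

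(2) By (1), a triple $(\phi_{xy},\phi_{yz},\phi_{zx})$ of covectors annihilates
all coboundaries if and only if, on each chart, its two relevant entries come
from a section of $\cF^\vee$.

(3) The first equality holds since $R$ has depth $2$. The second follows from (2).
\end{proof}

For an automorphism $g$ of $\cF$, let $\cF^g$ be the bundle obtained by replacing
the gluing condition on $D_x\cap D_y$ by $s_x=gs_y$. We also allow $g$ to have
coefficients in $\C[[s]]$ or in the ring $\C[\eps]$ of dual numbers. Let
$\theta\in H^1(\cO)$ be the class of the cocycle $(1,0,0)$. It is nonzero by
Lemma \ref{lemma:serre} (2). For $\phi\in\End(\cF)$, the first-order deformation
$\cF^{1+\eps\phi}$ has class $\theta\phi\in H^1(\mathcal End\,\cF)$.

Set $\cJ_m:=(\cO^m)^J$, where $J$ is a unipotent Jordan block of size $m$. We
call a bundle \emph{unipotent} if it is isomorphic to $\cJ_m(v)$ for some $m$ and
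$v$. Such a bundle is an iterated extension of $m$ copies of $\cO(v)$, so
\begin{equation}\label{eq:unip}
\dim H^0(\cJ_m(v))\leq m.
\end{equation}

\begin{lemma}\label{lemma:flat}
Let $\cF$ be an indecomposable bundle that is not unipotent. Then, for every $v$,
we have $\dim H^0(\cF(v))=\dim H^0(\cF^\lambda(v))$ for general
$\lambda\in\C^\times$.
\end{lemma}

\begin{proof}
We may assume that $v=0$. Set $W:=\cF_{xy}$. Let $K(\cF)$ be the space of triples
$(s_x,s_y,s_z)$ that agree on $D_y\cap D_z$ and on $D_z\cap D_x$. Let
$C(\cF)\subset W\oplus W$ be its image under $s\mapsto(s_x,s_y)$.

Suppose that $(\phi_1,\phi_2)\in W^*\oplus W^*$ satisfies
$\langle\phi_1,w_1\rangle=\langle\phi_2,w_2\rangle$ for all $(w_1,w_2)\in C(\cF)$.
Then there are covectors $\phi_{yz}$ and $\phi_{zx}$ such that
$$\langle\phi_1,s_x\rangle-\langle\phi_2,s_y\rangle
+\langle\phi_{yz},s_y-s_z\rangle+\langle\phi_{zx},s_z-s_x\rangle=0$$
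for all $(s_x,s_y,s_z)\in\cF_x\oplus\cF_y\oplus\cF_z$. By Lemma \ref{lemma:serre}
(1), it follows that $(\phi_1,\phi_2)\in C(\cF^\vee)$.

Up to a constant, $\dim H^0(\cF^\lambda)$ is the dimension of the kernel of the
pencil $C(\cF)\to W$, $(w_1,w_2)\mapsto w_1-\lambda w_2$. Assume that this
dimension jumps at $\lambda=1$. By Kronecker's classification of pencils, there
are decompositions $W=W_0\oplus W_1$ and $C(\cF)=C_0\oplus C_1$, with
$C_i\subset W_i\oplus W_i$, such that $W_0\neq0$ and
$C_0=\{(Jw,w)\mid w\in W_0\}$ for a unipotent Jordan block $J$. By the previous
paragraph, $C(\cF^\vee)$ contains $({}^tJ^{-1}\phi,\phi)$ for all
$\phi\in W_0^*=W_1^\perp$.

Lift these two subspaces linearly to $K(\cF)$ and $K(\cF^\vee)$. With
$\cJ:=(\cO\otimes W_0)^{J^{-1}}$, the lifts define morphisms $\cJ\to\cF$ and
$\cJ^\vee\to\cF^\vee$. The composite $\cJ\to\cF\to\cJ$ is given by a constant
matrix on each chart. This matrix is the identity on $D_y$, and hence on all
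three charts. Thus the unipotent bundle $\cJ$ is a direct summand of $\cF$, a
contradiction.
\end{proof}

\subsection{Families of bundles}
By a \emph{family of bundles} $(\cF_s)_{s\in Z}$ over a smooth irreducible variety
$Z$ we mean three fixed graded free modules on the charts, with gluing matrices
that are regular functions of $s$. A tangent vector $\dot s\in T_sZ$ has a
Kodaira-Spencer class
$$\kappa(\dot s)\in H^1(\mathcal End\,\cF_s)=\End(\cF_s)^*.$$
As a functional, it sends $\phi$ to $\sum\tr(\dot gg^{-1}\phi)$, where $g$ runs
over the three gluing matrices.

\begin{lemma}\label{lemma:family}
Let $s\in Z$ be very general. Write $\cF_s=\bigoplus_j\cF_j$ with $\cF_j$
indecomposable, and let $\pi_j$ be the projectors. Then, for every
$\dot s\in T_sZ$,
$$\kappa(\dot s)=\sum_jc_j\,\theta\pi_j\qquad(c_j\in\C),$$
with $c_j=0$ whenever $\cF_j$ is unipotent.
\end{lemma}

\begin{proof}
{\bf Step 1.} We show that $\kappa(\dot s)$ vanishes on all nilpotent
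endomorphisms. Let $E_x$ be the finite-dimensional endomorphism algebra of the
free module on $D_x$. Its quotient by the radical is a product of matrix
algebras. Let $N_x\subset E_x$ be the preimage of the strictly upper triangular
matrices. Every nilpotent element of $E_x$ is conjugate into $N_x$ by a unit.
Since $N_x$ is a nilpotent algebra, each of the two overlap spaces of this chart
has a complete flag that is strictly lowered by $N_x$. Fix such flags, and do the
same for $D_y$ and $D_z$.

Consider the variety of tuples $(s,\phi,q_x,q_y,q_z)$, where
$\phi\in\End(\cF_s)$ and each $q_\bullet$ is a unit of $E_\bullet$ that conjugates
$\phi$ into $N_\bullet$. Changing the chart trivializations by the $q_\bullet$
gives new gluing matrices $h$ for the same bundle. On each overlap we now have two
flags, one from each chart, and $\phi$ strictly lowers both. Partition the variety
according to the three relative positions of these pairs of flags, and apply Lemma
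\ref{lemma:lift} to each piece.

For general $s$, any nilpotent $\phi$ and any $\dot s$ then come from a point of a
piece and a tangent vector to that piece. Along this vector, each $h$ moves
tangentially to a Bruhat cell. Hence
$\dot hh^{-1}\in\mathfrak b_1+\mathfrak b_2$, where $\mathfrak b_1$ and
$\mathfrak b_2$ are the stabilizers of the two flags. Since $\phi$ lies in both
nilradicals, $\tr(\dot hh^{-1}\phi)=0$. Thus $\kappa(\dot s)(\phi)=0$.

{\bf Step 2.} The quotient of $\End(\cF_s)$ by its radical is a product of matrix
algebras, one for each isomorphism class of the $\cF_j$. By Step 1,
$\kappa(\dot s)$ is a linear combination of the traces of these blocks. Let $\pi$
be the sum of the $\pi_j$ in one class. The functional $\theta\pi$ sends $\phi$ to
the trace of $\pi\phi$ on $(\cF_s)_{xy}$. It vanishes on the radical, and it
equals $\rk\cF_j$ times the trace of the corresponding block. Therefore
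$\kappa(\dot s)=\sum c_j\theta\pi_j$, and
$\kappa(\dot s)(\pi_j)=c_j\rk\cF_j$.

{\bf Step 3.} For each of the countably many pairs $(m,v)$, apply Lemma
\ref{lemma:lift} to the variety of triples $(s,i,p)$, where $i:\cJ_m(v)\to\cF_s$
and $p:\cF_s\to\cJ_m(v)$ satisfy $pi=1$. If $s$ is very general and $\cF_j$ is
unipotent, then $\pi_j$ lifts to a projector of the first-order deformation along
$\dot s$ whose image is the trivial deformation of $\cF_j$. Hence
$\kappa(\dot s)(\pi_j)=0$, and so $c_j=0$.
\end{proof}

\subsection{Free deformations of bricks}
A \emph{brick} is a finite-dimensional $S$-module $L$ with $\End_S(L)=\C$. Let $W$
be the graded vector space underlying $L$. Let $A$ be a complete local
$\C$-algebra, not necessarily commutative, with maximal ideal $\fm$ and
$A/\fm=\C$. A \emph{deformation} $L_A$ of $L$ over $A$ consists of commuting
elements $x,y,z\in\End_\C(W)\otimes A$ of the correct degrees that reduce to the
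given operators modulo $\fm$. We regard $W\otimes A$ as an $S$-module and a free
right $A$-module. Reduction modulo $\fm^2$ gives a linear map
$(\fm/\fm^2)^*\to\Ext^1_S(L,L)$, whose image we call the \emph{tangent space} of
$L_A$. We say that the deformation is \emph{free} if $A$ is a ring
$\C\langle\!\langle t_1,\dots,t_r\rangle\!\rangle$ of power series in noncommuting
variables.

\begin{prop}\label{prop:brick}
Let $Z$ be a smooth irreducible locally closed subvariety of the variety of
$S$-module structures on $W$, and assume that $Z$ consists of bricks. Then a very
general $L\in Z$ has a free deformation whose tangent space contains the image of
$T_LZ\to\Ext^1_S(L,L)$.
\end{prop}

\begin{proof}
{\bf Step 1.} We attach a bundle to $L$. The element $xyz$ acts on $L$ by a
nilpotent endomorphism of degree $0$, and hence by zero. So the points of $Z$ are
$R$-modules. Since $Z$ is reduced, so are the first-order deformations along $Z$.

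Consider the graded free $R$-modules $E:=W\otimes R$ and
$E^+:=E(\deg x)\oplus E(\deg y)\oplus E(\deg z)$, and the map
$$a=\bigl(x_L\otimes1-1\otimes x,\ \ y_L\otimes1-1\otimes y,\ \
z_L\otimes1-1\otimes z\bigr):E\longrightarrow E^+.$$
Since $x_L$ is nilpotent, the first component is invertible on $D_x$, and
similarly on the other charts. Hence, on $D$, the map $a$ is injective and its
cokernel is a bundle $\cG$. On each chart, $\cG$ is identified with the sum of two
of the three summands of $E^+$. As $L$ varies, these bundles form a family over
$Z$. We take $L$ to be very general in the sense of Lemma \ref{lemma:family}.

Set $G:=H^0_*(\cG)$. By Lemma \ref{lemma:serre} (3), the map induced by $a$ on
$H^1_*$ is $E\otimes_RR^\vee\to E^+\otimes_RR^\vee$. Here $E\otimes_RR^\vee$ is the
graded space of linear maps $R\to W$, and the kernel consists of the $R$-linear
maps $R\to L$. So the kernel is $L$, and the cohomology sequence gives an exact
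sequence
\begin{equation}\label{eq:res}
0\longrightarrow E\overset{a}{\longrightarrow}E^+\overset{b}{\longrightarrow}
G\longrightarrow L\longrightarrow0.
\end{equation}
The same construction applies over $\C[\eps]$ to any tangent vector of $Z$.

{\bf Step 2.} We show that the linear map
$$\Phi:\Hom_R(E,E^+)\oplus\Hom_R(E^+,G)\longrightarrow\Hom_R(E,G),\qquad
(\dot a,\dot b)\longmapsto b\dot a+\dot ba,$$
has a one-dimensional cokernel. Since $E$ and $E^+$ are free, \eqref{eq:res} shows
that $\Coker\Phi$ is the cokernel of $\Hom_R(E^+,L)\to\Hom_R(E,L)$. For a free
module $F$ of finite rank, we have
$\Hom_R(F,L)^*=\Hom_R(L,F\otimes_RR^\vee)$ naturally in $F$. Therefore
$$(\Coker\Phi)^*=\Ker\bigl(\Hom_R(L,E\otimes_RR^\vee)\to
\Hom_R(L,E^+\otimes_RR^\vee)\bigr)=\End_R(L)=\C.$$

{\bf Step 3.} We deform $G$. Write $\cG=\bigoplus\cG_j$ with $\cG_j$
indecomposable, let $\pi_j$ be the projectors, and set $G_j:=H^0_*(\cG_j)$. Let
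$\mathbf J$ be the set of those $j$ for which $\cG_j$ is not unipotent. This set is
nonempty. Indeed, otherwise \eqref{eq:unip} would give
$\dim G_v\leq\rk\cG=\dim E^+_v-\dim E_v$ for all $v$, and then $L=0$ by
\eqref{eq:res}.

Let $j\in\mathbf J$. The module $H^0(\cG_j^{1+s}(v))$ is the kernel of a matrix
over $\C[[s]]$. By Lemma \ref{lemma:flat}, the rank of this matrix does not drop at
$s=0$. So the kernel is free, and its formation commutes with base change.
Choosing bases, we obtain an $R$-module structure on the graded module
$\bigoplus_v(G_j)_v\otimes\C[[s]]$ that deforms $G_j$.

Now let $A$ be as above, and let $\mathbf s=(s_j)_{j\in\mathbf J}$ be elements of
$\fm$, which need not commute. Substitute $s=s_j$ in the $j$-th summand for
$j\in\mathbf J$, and leave the other summands undeformed. This gives an $R$-module
structure $G(\mathbf s)$ on $G\otimes A$.

{\bf Step 4.} We deform the sequence \eqref{eq:res}. Deformations
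$a_A:E\otimes A\to E^+\otimes A$ and $b_A:E^+\otimes A\to G(\mathbf s)$ of $a$ and
$b$ are determined by the images of the generators. Thus they are given by
arbitrary elements $\dot a\in\Hom_R(E,E^+)\otimes\fm$ and
$\dot b\in\Hom_R(E^+,G)\otimes\fm$. The condition $b_Aa_A=0$ is a finite system
$$\Psi(\mathbf s,\dot a,\dot b)=0\qquad\text{in }\Hom_R(E,G)\otimes A,$$
where $\Psi$ consists of noncommutative power series without constant term that do
not depend on $A$. The linear part $\Psi_1$ of $\Psi$ restricts to $\Phi$ for
$\mathbf s=0$.

We claim that $\Psi_1$ is surjective. Fix $j\in\mathbf J$. By Step 2, it is enough
to show that the value of $\Psi_1$ on the coordinate vector of $s_j$ is not in the
image of $\Phi$. If it were, the system would have a solution over $\C[\eps]$ with
$s_j=\eps$ and $s_i=0$ for $i\neq j$. This would give a complex of bundles
$$0\longrightarrow E[\eps]|_D\longrightarrow E^+[\eps]|_D\longrightarrow
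\cG^{1+\eps\pi_j}\longrightarrow0,$$
which is exact because it is exact modulo $\eps$. Then $\det\cG^{1+\eps\pi_j}$
would be the trivial deformation of $\det\cG$. But its class is
$(\rk\cG_j)\theta\neq0$. This proves the claim.

Let $A$ be the completed free algebra on $(\Ker\Psi_1)^*$. Since $\Psi_1$ is
surjective, we can solve $\Psi=0$ over $A$ degree by degree, starting from the
tautological solution modulo $\fm^2$. In each degree $v$, we obtain a complex
$$0\to E_v\otimes A\to E^+_v\otimes A\to G_v\otimes A$$
of finite free $A$-modules that is exact modulo $\fm$. Such a complex over a local
ring is split exact, with free cokernel. Hence $L_A:=\Coker b_A$ is a free
deformation of $L$, and its formation commutes with base change.

{\bf Step 5.} Let $L_\eps$ be the first-order deformation given by a vector of
$T_LZ$. By Lemma \ref{lemma:family}, its bundle is isomorphic, as a deformation of
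$\cG$, to $\cG^{1+\eps\sum_{j\in\mathbf J}c_j\pi_j}$ for some $c_j\in\C$. By Step
3, the module of sections of this bundle is $G(\mathbf s)$ with $s_j=c_j\eps$. The
sequence \eqref{eq:res} for $L_\eps$ is thus a solution of $\Psi=0$ over
$\C[\eps]$, that is, a vector of $\Ker\Psi_1$. So $L_\eps$ is a base change of
$L_A$, as required.
\end{proof}

\section{Proof of the saturation theorem}

\subsection{Statement and strategy}

\begin{thm}[Main theorem]\label{thm:main}
For Lusztig data $\ba$ and $\bb$ of type $A_n$, the following are equivalent.
\begin{itemize}
\item[(a)] $e(\ba,\bb)=0$.
\item[(b)] $e(k\ba,l\bb)=0$ for all $k,l\geq1$.
\item[(c)] $e(k\ba,l\bb)=0$ for some $k,l\geq1$.
\item[(d)] $M_{\bb}(\ba)=-\chi(\ba,\bb)$. Equivalently, for general
$\eta\in H_{\bb}$, every chain $U$ in $(V_{\bb},\eta)$ satisfies
$$\sum_{p\leq q}a_{p,q}\bigl(\dim U^q_p-\dim U^{q-1}_{p-1}\bigr)\leq\chi(\ba,\bb).$$
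\end{itemize}
\end{thm}

The two forms of (d) agree because $\delta_{\ba}(\widehat Y)=\chi(\ba,\bb)$. The
difficult implication is (c) $\Rightarrow$ (a). We deduce it from the following
proposition.

\begin{prop}\label{prop:sat}
Let $P\in\cK$ be projective and let $I\in\cK$ be injective. Assume that
$\Hom_S((P,\xi),(I,\eta))\neq0$ for all
$$(\xi,\eta)\in H:=\Hom_{\cK}(P,P')\oplus\Hom_{\cK}(I,I').$$
Then the same holds for the pair $(P^k,I^l)$, for all $k,l\geq1$.
\end{prop}

\subsection{Proofs of Proposition \ref{prop:sat} and Theorem \ref{thm:main}}

\begin{proof}[Proof of Proposition \ref{prop:sat}]
{\bf Step 1.} For given $(\xi,\eta)$, choose a nonzero homomorphism
$f:(P,\xi)\to(I,\eta)$ whose image $L$ has minimal dimension. Write $f=jp$, where
$p$ is a surjection onto $L$ and $j$ is an injection. Then $L$ is a brick. Indeed,
a nonzero noninvertible endomorphism $\phi$ of $L$ would give a nonzero
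homomorphism $j\phi p$ with smaller image.

For a graded vector space $W$, let $\cT_W$ be the variety of tuples
$(L,p,j,\xi,\eta)$, where $L$ is a brick structure on $W$, $(\xi,\eta)\in H$, and
$p:(P,\xi)\to L$ and $j:L\to(I,\eta)$ are a surjective and an injective
homomorphism. Only finitely many graded dimensions occur, so some $\cT_W$ dominates
$H$. By generic smoothness, $\cT_W$ contains a smooth irreducible locally closed
subvariety $\cT$ that is smooth over $H$. Shrinking $\cT$, we may assume that it
maps dominantly to a smooth irreducible variety $Z$ of bricks. Choose a very
general point $o=(L,p_0,j_0,\xi_0,\eta_0)$ of $\cT$. Then $T_o\cT\to H$ is
surjective, and $L$ has a free deformation $L_A$ as in Proposition
\ref{prop:brick}.

{\bf Step 2.} Let $h_1,\dots,h_r$ be a basis of $H$, and let
$B:=\C\langle\!\langle t_1,\dots,t_r\rangle\!\rangle$, with maximal ideal $\fm$.
Lift each $h_i$ to $T_o\cT$. This gives a deformation of the tuple $o$ over
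$B/\fm^2$ in which
\begin{equation}\label{eq:univ}
(\xi,\eta)=(\xi_0,\eta_0)+\sum_ih_it_i.
\end{equation}
By Proposition \ref{prop:brick}, the deformation of $L$ in this tuple is isomorphic
to the base change of $L_A$ along a homomorphism $A\to B/\fm^2$. Since $A$ is free,
this homomorphism lifts to $A\to B$. So the deformation of $L$ extends to a
deformation $L_B$ over $B$.

We now extend $(p,j,\xi,\eta)$ from $B/\fm^N$ to $B/\fm^{N+1}$, for $N\geq2$,
keeping $L_B$ fixed. Set $\fn:=\fm^N/\fm^{N+1}$. The obstruction to lifting $p$ as
a $\C[x,y]$-linear map lies in $\Ext^1_{\cK}(P,L)\otimes\fn=0$. Choose such a lift,
and any lift of $\xi$ with coefficients in $\Hom_{\cK}(P,P')$. The error
$z_Lp-p'\xi$ lies in $\Hom_{\cK}(P,L')\otimes\fn$. Since $p_0$ is surjective and
$P$ is projective, the map $\Hom_{\cK}(P,P')\to\Hom_{\cK}(P,L')$ is surjective.
Hence we can remove the error by correcting $\xi$. Dually, $j$ and $\eta$ lift,
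because $\Ext^1_{\cK}(L,I)=0$ and $\Hom_{\cK}(I,I')\to\Hom_{\cK}(L,I')$ is
surjective.

In the limit, we obtain a deformation of $o$ over $B$ with
$(\xi,\eta)=(\xi_0,\eta_0)+\sum h_iu_i$, where $u_i\equiv t_i$ modulo $\fm^2$. The
substitution $t_i\mapsto u_i$ is an automorphism of $B$. Applying its inverse, we
may assume that \eqref{eq:univ} holds exactly. The element
$f:=jp\in\Hom_{\cK}(P,I)\otimes B$ has nonzero constant term, and it satisfies
$\eta f=f'\xi$.

{\bf Step 3.} Take the basis $(h_i)$ to be the union of a basis $(\xi_\alpha)$ of
$\Hom_{\cK}(P,P')$ and a basis $(\eta_\beta)$ of $\Hom_{\cK}(I,I')$. Let
$\mathsf X_\alpha\in\Mat_k(\C)$ and $\mathsf Y_\beta\in\Mat_l(\C)$ be arbitrary. The
substitution
$$t_\alpha\longmapsto s\,\mathsf X_\alpha\otimes1,\qquad
t_\beta\longmapsto s\,1\otimes\mathsf Y_\beta$$
defines a homomorphism $B\to(\Mat_k\otimes\Mat_l)(\C[[s]])$. It turns $f$ into a
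nonzero homomorphism $N_1^{\oplus l}\to N_2^{\oplus k}$ over $\C[[s]]$, where
$$N_1=\Bigl(P^k,\ \xi_0\otimes1+s\sum_\alpha\xi_\alpha\otimes\mathsf X_\alpha\Bigr),
\qquad
N_2=\Bigl(I^l,\ \eta_0\otimes1+s\sum_\beta\eta_\beta\otimes\mathsf Y_\beta\Bigr).$$
So there is a nonzero homomorphism $N_1\to N_2$ over $\C((s))$. The existence of a
nonzero homomorphism is expressed by the vanishing of minors. Therefore it holds
for every value $s\in\C$. Since the $\mathsf X_\alpha$ and $\mathsf Y_\beta$ are
arbitrary, the case $s=1$ covers all $S$-module structures on $P^k$ and $I^l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Taking direct sums gives (a) $\Rightarrow$ (b), and (b) $\Rightarrow$ (c) is clear.
Assume that $e(\ba,\bb)>0$. By Lemma \ref{lemma:dict} (1), the hypothesis of
Proposition \ref{prop:sat} holds for $P=P_{\bb}'$ and $I=I_{\ba}$. The conclusion
for $(P^l,I^k)$, together with the same lemma, gives $e(k\ba,l\bb)>0$. This proves
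(c) $\Rightarrow$ (a).

By Lemma \ref{lemma:dict} (2) and Proposition \ref{prop:asymp}, we have
$$\chi(\ba,\bb)\leq-M_{\bb}(\ba)\leq\chi(\ba,\bb)+e(\ba,\bb).$$
Hence (a) $\Rightarrow$ (d). Finally, assume (d). By Proposition \ref{prop:asymp},
there exist $k$, $\xi\in H_{k\ba}$, and $\eta\in H_{\bb}$ such that
$\dim\Ker\Theta_{\xi,\eta}=\chi(k\ba,\bb)$. Thus $e(k\ba,\bb)=0$, and (c) holds.
\end{proof}

\subsection{Consequences}

\begin{cor}
{\rm(1)} Let $k,l\geq1$. Then $\ext^1(\ba,\bb)=0$ if and only if
$\ext^1(k\ba,l\bb)=0$. Equivalently, the closure of
$\Lambda_{\ba}\oplus\Lambda_{\bb}$ is an irreducible component if and only if the
closure of $\Lambda_{k\ba}\oplus\Lambda_{l\bb}$ is.

\noindent{\rm(2)} For fixed $\bb$, each of the conditions $e(\ba,\bb)=0$,
$e(\bb,\ba)=0$, and $\ext^1(\ba,\bb)=0$ defines the set of all lattice points $\ba$
of a rational polyhedral cone.
\end{cor}

\begin{proof}
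Part (1) follows from \eqref{eq:ext} and Theorem \ref{thm:main}. For the second
sentence, we use the criterion of \cite{CBS}: the closure of the direct sum of two
components is a component if and only if the generic $\Ext^1$ vanishes in both
directions.

For $e(\ba,\bb)$, part (2) is condition (d), which is a finite system of
homogeneous linear inequalities in $\ba$. Let $\ba\mapsto\ba^\vee$ be induced by
$[p,q]\mapsto[n+1-q,n+1-p]$. Transposing $\Theta_{\xi,\eta}$ entry by entry, that
is, replacing all maps of representations by their duals, gives
$e(\bb,\ba)=e(\ba^\vee,\bb^\vee)$. This settles the second condition, and the third
is the conjunction of the first two.
\end{proof}

\begin{cor}
Given two lists of segments, with Lusztig data $\ba$ and $\bb$, one can decide in
deterministic polynomial time whether $e(\ba,\bb)=0$, and hence whether
$\ext^1(\ba,\bb)=0$.
\end{cor}

\begin{proof}
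Consider a square matrix of linear forms over $\mathbb Q$ in two sets of variables
$u_\alpha$ and $w_\beta$. Arvind, Chatterjee, and Mukhopadhyay \cite{ACM} give a
deterministic polynomial-time algorithm that decides whether such a matrix is
invertible over the associated universal skew field. By \cite{KVV}, this means that
the matrix becomes invertible under some substitution
$u_\alpha\mapsto\mathsf X_\alpha\otimes1$, $w_\beta\mapsto1\otimes\mathsf Y_\beta$ by
square matrices.

The entries of $\Theta_{\xi,\eta}$ are linear forms in the coordinates of $\xi$ and
of $\eta$, which we take as the two sets of variables. If this matrix has more rows
than columns, then $e(\ba,\bb)>0$. Otherwise, complete it to a square matrix by
rows of new variables, added to the first set. If $e(\ba,\bb)=0$, then the square
matrix is invertible for some scalar substitution. Conversely, if it is invertible
for a substitution by matrices of sizes $k$ and $l$, then $e(k\ba,l\bb)=0$. By
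Theorem \ref{thm:main}, this implies $e(\ba,\bb)=0$.
\end{proof}

Our argument also applies to general presentations in the sense of \cite{DF} and
\cite{F}. Let $\Sigma_0$ be any finite subset of $\Z^2$, and let $\mathcal A$ be the
category of finite-dimensional $S$-modules supported on $\Sigma_0$. This is the
module category of the Jacobian algebra of the part of the triangular lattice with
vertex set $\Sigma_0$.

\begin{thm}\label{thm:jac}
Let $P_0,P_1$ be projective and $I_0,I_1$ injective objects of $\mathcal A$, and let
$k,l\geq1$. Then $\Hom_S(\Coker d,\Ker d^\circ)=0$ for general $d:P_1\to P_0$ and
$d^\circ:I_0\to I_1$ if and only if the same holds for general
$d:P_1^k\to P_0^k$ and $d^\circ:I_0^l\to I_1^l$.
\end{thm}

\begin{proof}
The ``only if'' part follows by taking direct sums. For the other part, repeat the
proof of Proposition \ref{prop:sat} with $H=\Hom(P_1,P_0)\oplus\Hom(I_0,I_1)$. The
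tuples are now $(L,p,j,d,d^\circ)$, where $p:P_0\to L$ is surjective, $j:L\to I_0$ is
injective, $pd=0$, and $d^\circ j=0$. Steps 1 and 3 are unchanged. In Step 2, the
maps $p$ and $j$ lift because $\Ext^1_{\mathcal A}(P_0,L)$ and
$\Ext^1_{\mathcal A}(L,I_0)$ vanish. The errors $pd$ and $d^\circ j$ can be removed
because $\Hom(P_1,P_0)\to\Hom(P_1,L)$ and $\Hom(I_0,I_1)\to\Hom(L,I_1)$ are
surjective.
\end{proof}

\begin{rem}
{\rm Theorem \ref{thm:jac} fails for general algebras. Take three arrows $1\to2$ and
three arrows $2\to3$, with relations such that the paths from $1$ to $3$ span
$\bigwedge^2\C^3$. Let $d$ be a general map from the projective at $2$ to the
projective at $1$, let $I_0$ be the injective at $3$, and let $I_1=0$. Then
$\Hom(\Coker d,I_0)$ is the kernel of a general skew-symmetric $3\times3$ matrix, so
it is nonzero. This space of matrices has full noncommutative rank, so the kernel
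vanishes for a suitable multiple of the presentation.}
\end{rem}

\begin{thebibliography}{ACM}
\bibitem[AL]{AL}
A. Aizenbud and E. Lapid,
{\it A binary operation on irreducible components of Lusztig's nilpotent varieties
I: definition and properties}, Pure Appl. Math. Q. {\bf 21} (2025), 5--41.
\bibitem[ACM]{ACM}
V. Arvind, A. Chatterjee, and P. Mukhopadhyay,
{\it Trading determinism for noncommutativity in Edmonds' problem},
Proceedings of FOCS 2024.
\bibitem[At]{At}
M. F. Atiyah, {\it Vector bundles over an elliptic curve},
Proc. London Math. Soc. (3) {\bf 7} (1957), 414--452.
\bibitem[AB]{AB}
M. Auslander and R.-O. Buchweitz,
{\it The homological theory of maximal Cohen-Macaulay approximations},
M\'em. Soc. Math. France {\bf 38} (1989), 5--37.
\bibitem[BK]{BK}
P. Baumann and J. Kamnitzer, {\it Preprojective algebras and MV polytopes},
Represent. Theory {\bf 16} (2012), 152--188.
\bibitem[BFZ]{BFZ}
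A. Berenstein, S. Fomin, and A. Zelevinsky,
{\it Parametrizations of canonical bases and totally positive matrices},
Adv. Math. {\bf 122} (1996), 49--149.
\bibitem[BD]{BD}
I. Burban and Y. Drozd,
{\it Maximal Cohen-Macaulay modules over non-isolated surface singularities and
matrix problems}, Mem. Amer. Math. Soc. {\bf 248} (2017).
\bibitem[CB1]{CB1}
W. Crawley-Boevey,
{\it On homomorphisms from a fixed representation to a general representation of a
quiver}, Trans. Amer. Math. Soc. {\bf 348} (1996), 1909--1919.
\bibitem[CB2]{CB2}
W. Crawley-Boevey, {\it On the exceptional fibres of Kleinian singularities},
Amer. J. Math. {\bf 122} (2000), 1027--1037.
\bibitem[CBS]{CBS}
W. Crawley-Boevey and J. Schr\"oer,
{\it Irreducible components of varieties of modules},
J. Reine Angew. Math. {\bf 553} (2002), 201--220.
\bibitem[DF]{DF}
H. Derksen and J. Fei, {\it General presentations of algebras},
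Adv. Math. {\bf 278} (2015), 210--237.
\bibitem[DW]{DW}
H. Derksen and J. Weyman,
{\it Semi-invariants of quivers and saturation for Littlewood-Richardson
coefficients}, J. Amer. Math. Soc. {\bf 13} (2000), 467--479.
\bibitem[Dr]{Dr}
J. Droschl, {\it Socle formulas and pole orders in type A via vanishing cycles},
arXiv:2612.02107.
\bibitem[F]{F}
J. Fei, {\it Tropical $F$-polynomials \& general presentations},
J. London Math. Soc. (2) {\bf 107} (2023), 2079--2120.
\bibitem[FR]{FR}
M. Fortin and C. Reutenauer,
{\it Commutative/noncommutative rank of linear matrices and subspaces of matrices of
low rank}, S\'em. Lothar. Combin. {\bf 52} (2004), B52f.
\bibitem[GLS]{GLS}
C. Geiss, B. Leclerc, and J. Schr\"oer,
{\it Semicanonical bases and preprojective algebras},
Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 38} (2005), 193--253.
\bibitem[HL]{HL}
D. Hernandez and B. Leclerc,
{\it A cluster algebra approach to $q$-characters of Kirillov-Reshetikhin modules},
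J. Eur. Math. Soc. {\bf 18} (2016), 1113--1159.
\bibitem[IQS]{IQS}
G. Ivanyos, Y. Qiao, and K. V. Subrahmanyam,
{\it Non-commutative Edmonds' problem and matrix semi-invariants},
Comput. Complexity {\bf 26} (2017), 717--763.
\bibitem[KVV]{KVV}
I. Klep, V. Vinnikov, and J. Vol\v{c}i\v{c}, {\it Multipartite rational functions},
Doc. Math. {\bf 25} (2020), 1285--1313.
\bibitem[LM1]{LM1}
E. Lapid and A. M\'{\i}nguez,
{\it Conjectures and results about parabolic induction of representations of
$GL_n(F)$}, Invent. Math. {\bf 222} (2020), 695--747.
\bibitem[LM2]{LM2}
E. Lapid and A. M\'{\i}nguez,
{\it Socle formulas for rigid irreducible components of Lusztig's nilpotent varieties
in type $A$}, arXiv:2610.26764.
\bibitem[La]{La}
G. Laumon, {\it Un analogue global du c\^one nilpotent},
Duke Math. J. {\bf 57} (1988), 647--671.
\bibitem[L]{L}
G. Lusztig, {\it Quivers, perverse sheaves, and quantized enveloping algebras},
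J. Amer. Math. Soc. {\bf 4} (1991), 365--421.
\bibitem[NSS]{NSS}
S. Naito, D. Sagaki, and Y. Saito,
{\it Toward Berenstein-Zelevinsky data in affine type $A$, part III: Proof of the
connectedness}, arXiv preprint (2012).
\bibitem[S]{S}
Y. Saito,
{\it Mirkovi\'c-Vilonen polytopes and a quiver construction of crystal basis in type
$A$}, arXiv:1010.0086.
\bibitem[Sc]{Sc}
A. Schofield, {\it General representations of quivers},
Proc. London Math. Soc. (3) {\bf 65} (1992), 46--64.
\end{thebibliography}
\end{document}
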